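# IDENTIFIABILITY OF PARAMETERS IN LATENT-CLASS MODELS UP TO THE DIMENSION BOUND

Claude

*Autonomous unpublished manuscript*

A latent-class model can be identifiable only if it has no more parameters than its contingency table has free cells. We determine exactly when this count suffices for models whose $p\ge3$ observed variables have a common number $k$ of states. The model with $r$ classes is generically identifiable if and only if $r(p(k-1)+1)<k^p$, with four explicit exceptions. In particular, we find the exact number of variables needed to identify a mixture of $r$ Bernoulli products.

For unequal state spaces, we prove the corresponding criterion, with no exceptions, whenever the number of cells is at least three times the cube of the number of parameters per class. For these formats, this confirms conjectures on generic tensor rank and on uniqueness of tensor decompositions.

**1. Introduction.** In a latent-class model, several discrete variables are independent given an unobserved class. Allman, Matias and Rhodes [4] grouped these variables into three sets and applied Kruskal's theorem [17] to obtain generic identifiability (their Theorem 4 and Corollary 5). With $p$ binary variables, their argument allows about $2^{(p-1)/2}$ classes, while a parameter count leaves room for $2^p/(p+1)$. Later work has come close to the parameter count. Here we reach it, and decide what happens when it holds with equality. We treat:

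1. all models whose observed variables have the same number of states, including all mixtures of Bernoulli products;
2. models with arbitrary state spaces, under an explicit lower bound on the size of the table.

Our negative results hold within the statistical parameter space. They give sets of positive measure on which the parameters cannot be recovered.

**2. Background.** Identifying a latent-class model amounts to proving uniqueness of a tensor decomposition. Write $K$ for the number of cells in the table, and $D$ for the number of parameters of one class, including its weight. The parameter count is $rD\le K$.

*Earlier bounds.* Abo, Ottaviani and Peterson [1] conjectured that the secant varieties of Segre varieties have the expected dimension, outside an explicit list. Generic uniqueness is likewise expected whenever $rD<K$, outside a list [8]. Chiantini, Ottaviani and Vannieuwenhoven [13] verified this by computer for $K\le15000$. When $rD=K$, Hauenstein, Oeding, Ottaviani and Sommese [16] conjectured that uniqueness fails except in the formats $(2,m,m)$, $(3,4,5)$ and $(2,2,2,3)$.

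The best general bounds known to us deduce uniqueness for $r$ classes from a dimension statement for $r+1$ classes. For binary variables, Casarotti and Mella [9] obtained $r\le\lfloor K/D\rfloor-1$ from [10]. The theorem of Massarenti and Mella [19] gives the same bound for three variables with $k\ge4$ states, using Lickteig's work [18]. It gives $r\le k\lfloor K/(kD)\rfloor-1$ for any number of $k$-state variables, using [1]. For arbitrary state spaces, Blomenhofer and Casarotti [6] obtained $r\le K/D-D-1$. Arguments of this kind cannot reach $r=\lfloor K/D\rfloor$.

*The general approach.* As in [1, 18, 20], we divide the classes into blocks, one for each state of the last variable. Rounding leaves some blocks with too few conditions and others with too many, and this causes the loss in the earlier bounds. We link the blocks in a triangular way, and show that any form left over from one block can absorb the excess of another. The same construction controls second derivatives, which yields uniqueness without an additional class.

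Transferring conditions is in the spirit of the differential Horace method [3]; see also [5] for products with a projective line. Our use of second derivatives comes from the theory of weak defectivity [11, 12, 13]. In two places we adapt the stationarity argument of [2, 6].

*Algebraic terminology.* A property holds for a *general* point of an irreducible variety if it holds outside a proper subvariety. Varieties are complex. A *form* on a product of projective spaces is a multilinear form. It is *singular* at a point if it vanishes there with its differential, and its Hessian is then a quadratic form on the tangent space. We often use that general points of an irreducible variety impose independent conditions on a space of forms, until all remaining forms vanish on that variety.

*Roadmap.* Section 3 introduces the model. Section 4 states the results we quote and a criterion for uniqueness. Our theorems are in Section 5, and all proofs are in Section 6.

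**3. Latent-class models and their parameter count.** Fix $p\ge3$ and a *format* $2\le k_1\le\dots\le k_p=k$. The model $\mathcal M(r;k_1,\dots,k_p)$ consists of the distributions

$$\sum_{i=1}^r\pi_i\,\mathbf p_{i1}\otimes\dots\otimes\mathbf p_{ip},$$

where $\boldsymbol\pi$ and the $\mathbf p_{ij}\in[0,1]^{k_j}$ are probability vectors. As in [4], it is *generically identifiable* if all parameters outside a proper subvariety are determined by their distribution, up to label swapping. Put

$$K=\prod_{j=1}^pk_j,\qquad D=1+\sum_{j=1}^p(k_j-1).$$

The model has $rD-1$ parameters, and the table has $K-1$ free cells.

Let $X=\prod_j\mathbb P^{k_j-1}$ be the Segre variety of rank-one tensors. We write $X=Y\times\mathbb P^{k-1}$, where $Y$ has dimension $n=D-k$ and carries a space of forms of dimension $M=K/k$.

We call $X$ *$r$-identifiable* if a general sum of $r$ rank-one tensors has no other such decomposition. This implies generic identifiability of the model, since stochastic parameters are Zariski dense up to a common scalar. It also implies $r'$-identifiability for $r'<r$, as one sees by adding general terms.

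**4. Tangent spaces and their consequences.** Let $\hat T_z$ denote the affine tangent space to a Segre variety at $z$. Call the variety *$h$-independent* if these spaces are linearly independent at $h$ general points. Equivalently, a general sum of $h$ rank-one tensors has finitely many such decompositions. We use three known results.

THEOREM 1 ([13], Theorem 1.1). *If $K\le15000$ and $rD<K$, then $X$ is $r$-identifiable, except in the following cases: $(3,4,4)$ with $r=5$; $(4,4,4)$ with $r=6$; $(3,6,6)$ with $r=8$; $(2,2,m,m)$ with $r=2m-1$; $(2,2,2,2,2)$ with $r=5$; and $k>M-n$ with $r\ge M-n$.*

THEOREM 2 ([6], Theorem 1.1). *$X$ is $h$-independent for $h\le K/D-D$.*

THEOREM 3 ([19], Theorem 1.5). *If $X$ is $(r+1)$-independent, then it is $r$-identifiable.*

A form on $X$ is a $k$-tuple $F=(F_\alpha)$ of forms on $Y$. Put $F_y=\sum y_\alpha F_\alpha$. Given points $z_l=(x_l,y_l)$, $1\le l\le r$, let $E$ be the space of forms on $Y$ that vanish at every $x_l$. The forms singular at all the $z_l$ make up

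$$H=\Big(\sum_l\hat T_{z_l}\Big)^\perp=\{F\in E^k:\ dF_{y_l}(x_l)=0\text{ for all }l\}.$$

For general $x_l$ and $r\le M$, the dimension of $E$ is $e=M-r$. The expected dimension of $H$ is the positive part of

$$\Delta=K-rD=ke-rn.$$

The next criterion is a variant of those in [12, 13].

LEMMA 4. *Suppose $e>n$ and, for some choice of the $z_l$, $\dim H=\Delta$. Suppose also that either the Hessians at $z_1$ of the members of $H$ have no common kernel, or some $F\in H$ has components whose differentials span $T^*_{x_1}Y$. Then $X$ is $r$-identifiable.*

**5. Parameter identifiability up to the dimension bound.** We begin with equal state spaces, where the answer is complete.

THEOREM 5. *Let $p\ge3$ and $k\ge2$. The model with $r$ classes and $p$ variables of $k$ states is generically identifiable if and only if*

$$r\,\big(p(k-1)+1\big)<k^p,$$

*with exactly four exceptions. It is generically identifiable for $(k,p,r)=(2,3,2)$, and it is not for $(2,4,3)$, $(2,5,5)$ and $(4,3,6)$.*

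Let $C(r)$ be the least number of binary variables for which a mixture of $r$ Bernoulli products is generically identifiable. Its study began in [15], and [4] showed that $C(r)\le2\lceil\log_2r\rceil+1$.

COROLLARY 6. *We have $C(2)=3$, $C(3)=5$ and $C(5)=6$. For every other $r\ge2$, $C(r)$ is the least $p$ with $2^p>r(p+1)$.*

Bocci and Chiantini ([7], Conjecture 1.2) predicted identifiability of binary tensors for all $p\ge6$ and $r\le\lfloor2^p/(p+1)\rfloor$. Our proof shows that this is true when $p+1$ is not a power of $2$, and false at the last value of $r$ when it is.

For unequal state spaces we obtain the following.

THEOREM 7. *Suppose $K\ge3D^2(D-k_p+1)$, as is the case when $K\ge3D^3$. Then $\mathcal M(r;k_1,\dots,k_p)$ is generically identifiable if and only if $rD<K$.*

If the numbers of states are bounded, this covers all but finitely many formats. The proofs also confirm the conjectures recalled in Section 2 in the following range.

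COROLLARY 8. *Suppose the format satisfies the hypothesis of Theorem 7, or has $p\ge4$ equal factors and $K>15000$. Then every secant variety of $X$ has the expected dimension, and the generic complex rank is $\lceil K/D\rceil$. Moreover, $X$ is $r$-identifiable if and only if $rD<K$.*

We do not settle these conjectures for every format. Those left open include three variables with unequal state spaces, and formats in which one or two state spaces are much larger than the others. Theorem 5 relies on the computation behind Theorem 1 for small tables. No new computer calculation is used.

**6. Proofs.**

PROOF OF LEMMA 4. The hypotheses are open, so they hold for general $z_l$ and, by symmetry, at each of these points. In either case, the common singular locus of $H$ near $z_l$ lies in $\{x_l\}\times\mathbb P^{k-1}$.

The addition map on $r$-tuples of rank-one tensors is generically finite. Hence any two decompositions $\sum z_l=\sum z_l^*$ of a general tensor in its image are general tuples, and near each the map is a local isomorphism onto its image. Replace the $z_l$ by $\lambda_lz_l$, with $\lambda_l$ near $1$. The tangent space to the image remains $H^\perp$, so the continuations of the $z^*_l$ remain singular points of $H$. Their projections $x_l^*$ to $Y$ therefore do not move.

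Differentiating in $\lambda_l$ shows that $x_l\in\langle x_1^*,\dots,x_r^*\rangle$. Since $e>n$, the general position theorem says that this span meets $Y$ only in the $x_l^*$. So the two sets of points of $Y$ agree, and their linear independence determines the last factors. □

PROOF OF THEOREMS 5 AND 7. We first prove that $X$ is $r$-identifiable when $rD<K$, outside the listed exceptions. For equal factors we use induction on $p$, with Theorem 1 covering $K\le15000$. The negative statements are proved last.

*Four preliminary lemmas.* For a linear system $L$ and a set $Z$, write $L(-Z)$ for the members vanishing on $Z$.

LEMMA 9. *Let $L$ be a linear system on an irreducible variety $S$, defining a map whose image has dimension at least $d\ge1$. Suppose $N+d\le\dim L$. If $Z\in S^N$ is general and $G$ is a general $d$-dimensional subspace of $L(-Z)$, then $G$ is a general subspace of $L$. Given $G$, the points of $Z$ are general on components of its zero set.*

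PROOF. The pairs $(Z,G)$ for which $Z$ imposes independent conditions form an irreducible variety. A general linear section of codimension $d$ of the image of $S$ spans the linear space cutting it out, so it contains $N$ independent points. Thus the variety of pairs dominates the Grassmannian. Its fiber over $G$ is open in the $N$th power of the zero set of $G$. □

LEMMA 10. *Suppose the forms singular at $t$ general points of $Y$ make up a space of dimension $N\ge1$. Its general member is irreducible, unless $M=M_1M_2$ with integers $M_1>t$ and $M_2\ge N$.*

PROOF. A multilinear form cannot have two factors of the same multidegree. So by Bertini's theorem the moving part is irreducible. Suppose there is a fixed factor $\phi$. If $\phi$ vanished at none of the points, it could be replaced by any polynomial of its multidegree. By symmetry it therefore vanishes at all $t$ points. Take $M_1$ and $M_2$ to be the dimensions of the spaces of polynomials of its multidegree and of the complementary one. □

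Let $\nu_h$ be the corank of the Hessian at $x_1$ of a general form on $Y$ singular at $h$ general points $x_1,\dots,x_h$.

LEMMA 11. *If $k\le n$ and $Y$ is $(q+n-k+1)$-independent, then $\nu_q\le k-1$.*

PROOF. Clearly $\nu_h\le\nu_{h+1}\le n$. Suppose $Y$ is $(h+1)$-independent and $\nu_h=\nu_{h+1}$. Let $R$ be the kernel of the Hessian at $x_1$ of a general form singular at $x_1,\dots,x_{h+1}$. Omit one point other than $x_1$. This Hessian still has maximal rank among those of the larger system, so all of them restrict to zero on $R$.

By independence, these larger systems together span all forms singular at $x_1$. The Hessians of such forms include every product of two covectors from different factors of $Y$. Hence $R$ is tangent to a single factor, and $\nu_h\le k-1$. Consequently $\nu_q\ge k$ would give $\nu_{q+n-k+1}>n$. □

LEMMA 12. *Let $Q$ be a quadratic form on $T$. Let $\Lambda_1,\dots,\Lambda_m\subset T^*$ have dimension $m$, with $Q$ nondegenerate on each $\Lambda_j^\perp$. Then there are independent $\xi_j\in\Lambda_j$ such that $Q$ is nondegenerate on their common kernel.*

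PROOF. Suppose $j<m$ covectors have been chosen, with common kernel $U$, and put $\Lambda=\Lambda_{j+1}$. The radical of $Q$ meets $\Lambda^\perp$ trivially, so it has dimension at most $m$. At first we choose each covector to be nonzero on what remains of this radical, until $Q|_U$ is nondegenerate.

After that, let $U\cap\Lambda^\perp$ have codimension $a$ in $U$. Its codimension in $\Lambda^\perp$ is $a-m+j$, so its radical has dimension less than $a$. Its orthogonal complement in $U$ therefore contains a nonisotropic vector $v$. Choose $\xi_{j+1}\in\Lambda$ restricting to $Q(v,\cdot)$ on $U$. □

*Large formats.* Call a format *large* if either $k\ge3$ and the hypothesis of Theorem 7 holds, or there are $p\ge4$ equal factors and $K>15000$. The binary formats of Theorem 7 are covered by Theorem 5.

For a large format, fix $r$ with $|r-K/D|<1$, and write

$$s=M/D,\qquad e=qn+\rho,\qquad1\le\rho\le n.$$

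Since $|e-sn|<1$, we have $s-2<q<s$ and $r\ge kq$.

LEMMA 13. *For a large format, $p\ge4$ and:*

(a) *$Y$ is $(q+6)$-independent, and $\nu_q\le k-1$;*

(b) *if $k\ge3$, then $q\ge n$ and $(r-2q-3n-1)(q-n+2)>M$;*

(c) *if $k\ge3$ and $\Delta>0$, then $q+\rho-n\ge\min(k-1,n)$.*

PROOF. Note that $M/(n+1)=s+s(k-1)/(n+1)$. The product in (b) is at least

$$(1)\qquad\big((k-2)s-3n-2\big)(s-n).$$

For $n\ge11$, this exceeds $M=s(n+k)$ if $k\ge5$ and $s\ge3n$, or if $k\in\{3,4\}$ and $s\ge5n$. These bounds on $s$ also give $q\ge n$ and (c).

Under the hypothesis of Theorem 7, $s\ge3(n+1)D/k$ and $2^n\ge M\ge12n(n+1)$. Thus $n\ge11$, $p\ge4$, and the bounds on $s$ hold. By Theorem 2, $Y$ is $(q+n+5)$-independent, and Lemma 11 gives (a).

Now let the factors be equal. By induction, $Y$ is $h$-independent whenever $h<M/(n+1)$. The inequality $s>(p-2)(n+1)$ holds for

$$(k,p)=(25,4),\ (7,5),\ (5,6),\ (4,7),\ (3,9),\ (2,14),$$

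and persists as $k$ or $p$ grows. Since $(p-2)(k-1)=n-k+1$, it gives (a) by Lemma 11. For $p\ge5$ it also gives the required bounds on $s$.

Let $p=4$. For $k\ge13$, the two factors in (1) exceed $6D$ and $s/6$. For $k=12$, we have $n=33$, $q=38$ and $r\ge460$, and $284\cdot7>1728$. This proves (b). For $k\ge15$, (c) follows from $s\ge4k-3$. For $k=12,13,14$, the values of $q+\rho$ are $52,75,82$, which suffice. Also $M/(n+1)>s+6$.

It remains to bound $\nu_q$ for $p=4$ and $12\le k\le24$. Write $Y=Y'\times\mathbb P^{k-1}$. Place $x_2,\dots,x_q$ generally over a hyperplane $\{\ell=0\}$ of the last factor, and $x_1$ off it. Since $q<k^2/3$, the format $(k-1,k,k)$ is $q$-independent by Theorem 1. In $Y'$, the tangent space at the projection of $x_1$ and the other $q-1$ projected points are independent. These two facts show that the $\hat T_{x_l}$ are independent. By Lemma 9, a general bilinear form $\phi$ singular at the first projection and vanishing at the others has rank $k-1$. Then $\phi\ell$ is singular at every $x_l$, and its Hessian at $x_1$ has corank $k-1$. □

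To treat $\Delta=0$ later, we allow two kinds of configuration $x_1,\dots,x_r$. Either all points are general, or $k\ge5$ and five *marked* points are general in a fixed real Segre subvariety $P=(\mathbb P^1)^3\subset Y$, the others being general in $Y$. A *block* is a set of $q$ or $q+1$ of the points, at most one of them marked.

The tangent spaces at the points of a block are independent, together with the marked points outside it. To see this, take $x\in P$ and $U=\hat T_x+\langle P\rangle$, so that $\dim U/\hat T_x=4$. Let $W_h$ be a sum of $h$ general tangent spaces, and let $d_h$ be the dimension of $\big(U\cap(\hat T_x+W_h)\big)/\hat T_x$. If $d_h=d_{h+1}$ with $h\le q+4$, the intersection is unchanged on omitting any one of the $h+1$ points. Lemma 13(a) then gives $d_h=0$. So $d_{q+1}>0$ would force $d_{q+5}>4$.

Write $E_A$ for the members of $E$ singular on $A$, and $T_l=T_{x_l}Y$. Adding the remaining general points, we obtain $\dim E=e$ and, for every block $A$,

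$$(2)\qquad\dim E_A=\rho\ \text{ if }|A|=q,\qquad E_A=0\ \text{ if }|A|=q+1.$$

*Linking two blocks.* It is essential that the next lemma holds for every $f$, including special ones.

LEMMA 14. *Let $A$ and $B$ be disjoint blocks with $|A|=q$. If $k=2$, assume they contain all the points. For every nonzero $f\in E_A$, the map*

$$E\longrightarrow\bigoplus_{l\in B}T_l^*/\langle df(x_l)\rangle$$

*is onto. If $k=2$ and $x_1\in A$, it remains onto when $T_1^*$ is added to the target.*

PROOF FOR $k\ge3$. By (2) we may assume $|B|=q+1$. Let $Z$ be the set of unmarked points outside $A\cup B$, so $N=|Z|\ge r-2q-6$. Suppose the lemma fails. Work in an affine chart, fix the other points, and let $Z$ vary in a suitable small open set of general tuples. We can then choose, holomorphically in $Z$, a nonzero $f\in E_A$, vectors $u_l\in T_l$ not all zero, and scalars $w_i$, with

$$(3)\qquad df(u_l)=0\ \ (l\in B),\qquad\sum_{l\in B}dg(u_l)+\sum_{i=1}^rw_i\,g(x_i)=0\ \text{ for all forms }g.$$

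By (2), the hypersurface $S=\{f=0\}$ is smooth at all unmarked points outside $A$. Fewer than $n-\rho$ of the coefficients $w_z$, $z\in Z$, vanish. Indeed, if $n-\rho$ points of $Z$ are deleted, the remaining points outside $B$ and the tangent spaces at $B$ are independent.

Let $\mathcal F$ be the kernel of the map in the lemma. For $g\in\mathcal F$ write $dg(x_l)=\lambda_l\,df(x_l)$, with $\lambda_l=0$ if $df(x_l)=0$. The latter occurs at most once, and (3) makes one condition redundant. Using also $E_B=0$, we get

$$q+\rho-n+1\le\dim\mathcal F\le q+1.$$

Let $\mathcal G\subset\mathcal F$ be defined by $\sum_l\lambda_l\,df'(u_l)=0$ for all $f'\in E_A$. The condition for $f'=f$ is empty, so $\dim\mathcal G\ge q-n+2$.

Move one point $z\in Z$ in a direction $\zeta$ tangent to $S$. The derivative $\dot f$ then lies in $E_A$. For fixed $g\in\mathcal G$, differentiating (3) gives

$$w_z\,dg(\zeta)=-\sum_l\lambda_l\,df(\dot u_l)=\sum_l\lambda_l\,d\dot f(u_l)=0.$$

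Thus $g|_S$ is singular at every $z\in Z$ with $w_z\ne0$.

Next, the tangent space to a general fiber of $Z\mapsto[f]$ is the kernel of a linear map $\bigoplus_zT_zS\to E_A/\langle f\rangle$. It has codimension at most $\rho-1$. It therefore projects onto $\bigoplus_{z\in Z_0}T_zS$ for some $Z_0\subset Z$ omitting at most $\rho-1$ points. Moving within the fiber, we may assume that the points of $Z_0$ are general on components of $S$.

Let $\phi$ be the greatest common divisor of $\mathcal G$, and let $Z_1$ consist of the $z\in Z_0$ with $w_z\phi(z)\ne0$. Drop the conditions at $Z\setminus Z_0$ from the definition of $\mathcal F$. This gives a space of dimension at most $q+\rho$. Now require, one point of $Z_1$ at a time, that $g|_S$ be singular there.

Each requirement lowers the dimension. For if all members of a linear system that vanish at a general point of a component of $S$ are singular there on $S$, then they vanish on that component. This would force $\phi(z)=0$. The final space contains $\mathcal G$, so $|Z_1|\le n+\rho-2$.

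It follows that $\phi$ vanishes on at least

$$N-(\rho-1)-(n-\rho-1)-(n+\rho-2)\ge r-2q-3n-2$$

general points of $Y$. The polynomials of its multidegree thus form a space of dimension $M_1\ge r-2q-3n-1$. On the other hand $M/M_1\ge\dim\mathcal G\ge q-n+2$. This contradicts Lemma 13(b). □

PROOF FOR $k=2$. Since $\mathbb P(E_A)$ is complete, the assertion is open among configurations with $\dim E_A=\rho$. So one example suffices. Write $Y=\mathbb P^1\times Y'$, where $n\ge13$. Affine tangent spaces of $Y'$ have dimension $n$, and by induction $Y'$ is $h$-independent for $hn<M/2$.

Choose $\delta\in\{1,\dots,n\}$ so that $a_0=(M/2-q+\delta)/n$ is an integer. Then $n^2+n\le s/2\le a_0\le s/2+2$. Put $a_1=q-a_0$, $b_0=a_0-\delta$ and $b_1=|B|-b_0$, all of which are positive. Over the $i$th coordinate point of $\mathbb P^1$, place $a_i$ points of $A$ and $b_i$ points of $B$ generally, with $x_1$ in fiber $1$.

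A form on $Y$ is a pair of forms on $Y'$. The conditions defining $E_A$ on the two components are independent, and number

$$a_0n+a_1+b_0=M/2,\qquad a_1n+a_0+b_1=M/2-\rho.$$

So $\dim E_A=\rho$, and every $f\in E_A$ has the form $(0,f')$. The space of these $f'$ does not depend on the $b_0$ points of $B$ in fiber $0$. A nonzero $f'$ therefore vanishes on at most $\rho-1$ of their projections. At each of the others, $\ker df$ is the tangent space to the fiber.

We must show that vanishing at all points, singularity at $x_1$, and tangency to $\{f=0\}$ on $B$ are independent conditions. They are contained in general conditions on the two components, numbering at most

$$b_0n+b_1+a_0+1\le M/2-\delta(n-2)+2$$

and

$$(b_1+1)n+(a_1-1)+(\rho-1)\le M/2-a_0+n^2+n.$$

Both numbers are at most $M/2$, so the conditions are independent. □

*Linking all the blocks.*

LEMMA 15. *For a large format and general $y_l$, $\dim H=\max(\Delta,0)$. If $\Delta>0$, then $X$ is $r$-identifiable.*

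PROOF. Let $\mathbf e_\alpha$ be the standard basis vectors. If $r\ge k(q+1)$, take $k$ disjoint blocks of size $q+1$, and put $y_l=\mathbf e_\alpha$ on the $\alpha$th. Then $H=0$ by (2).

Otherwise, partition the points into blocks $B_1,\dots,B_k$ of nondecreasing size, so that $|B_1|=q$. Suppose the last $j$ blocks contain $t$ points. We show by induction on $j$ that, for general $y_l\in\mathbb C^j$, the map

$$\Phi_y:E^j\to\bigoplus T_l^*,\qquad F\mapsto\big(dF_{y_l}(x_l)\big),$$

taken over these $t$ points, has maximal rank. This follows from (2) if $j=1$, or if all $j$ blocks have size $q+1$.

In the remaining case the first of these blocks, $A$, has size $q$. Put $y_l=(1,0)$ on $A$, and $y_l=(\epsilon_l,\bar y_l)$ on the others, with $\bar y_l\in\mathbb C^{j-1}$. The kernel of $\Phi_y$ consists of the pairs $(f,G)\in E_A\times E^{j-1}$ with

$$(4)\qquad dG_{\bar y_l}(x_l)+\epsilon_l\,df(x_l)=0\qquad(l\notin A).$$

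Let $\Omega$ be the set of $\bar y$ such that, for every nonzero $f\in E_A$, these linear equations in $(G,\epsilon)$ are independent. It is open, since $\mathbb P(E_A)$ is complete. By Lemma 14, it contains the point at which $\bar y_l$ is the basis vector of the block of $x_l$.

The solutions $(f,G,\epsilon,\bar y)$ with $f\ne0$ and $\bar y\in\Omega$ thus form a vector bundle $\Sigma$ over $(E_A\setminus0)\times\Omega$. It is irreducible, and its dimension exceeds that of the space of pairs $(\epsilon,\bar y)$ by $je-tn$.

By induction, $\Phi_{\bar y}$ is surjective or injective for general $\bar y$. In the first case $\Phi_y$ is surjective, and every $f$ extends to a solution. In the second case $\ker\Phi_y\setminus0$ is a fiber of $\Sigma$, so in general it is empty or has dimension $je-tn$. This completes the induction.

Now let $j=k$, $\Delta>0$ and $x_1\in A=B_1$, with no marked points. In both cases $\Sigma$ dominates the space of pairs $(\epsilon,\bar y)$, so $\dim H=\Delta$ at its general point. The Hessian of $(f,G)$ at $z_1$ is

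$$\begin{pmatrix}Q&J\\J^T&0\end{pmatrix},$$

where $Q$ is the Hessian of $f$ at $x_1$, and the columns of $J$ are the $dG_\beta(x_1)$. Put $m=\min(k-1,n)$. If this matrix has rank $n+m$, then either it is invertible or $J$ has rank $n$. By Lemma 4 and the irreducibility of $\Sigma$, it suffices to find one point of $\Sigma$ with this rank.

Take the $\bar y_l$ to be basis vectors as above, and $f\in E_A$ general. Each $G_\beta$ may then be chosen freely in

$$\mathcal F_\beta=\{g\in E:\ dg(x_l)\in\langle df(x_l)\rangle\text{ for }l\in B_\beta\}.$$

By Lemma 13(a), $Q$ is nondegenerate on a general subspace of codimension $m$. By Lemma 12, it is enough to show, for each $\beta$ separately, that the image of $\mathcal F_\beta$ in $T_1^*$ contains an $m$-dimensional subspace that is general given $f$. For $k=2$ this is part of Lemma 14.

For $k\ge3$, enlarge $B_\beta$ if necessary to $q+1$ points, and let $Z$ be the remaining points outside $A$. By Lemmas 9, 10 and 13(b), $S=\{f=0\}$ is irreducible and the points outside $A$ are general on it. Let $L$ be the system cut on $S$ by the forms that vanish on $A$ and are tangent to $S$ on $B_\beta$.

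The tangent spaces to $Y$ at $B_\beta$ and at any one further point of the configuration are independent, together with the remaining points of $A$. Hence $L\to T_1^*$ is onto, and $L$ defines a generically finite map. Moreover, $L(-Z)=\mathcal F_\beta/\langle f\rangle$ has dimension $q+\rho-n\ge m$, by Lemma 13(c). If $m<n$, Lemma 9 gives the claim. If $m=n$, the points of $Z$ impose independent conditions on the kernel of $L\to T_1^*$, so $L(-Z)\to T_1^*$ is onto. □

Lemma 15 proves the positive statement for large formats when $D\nmid K$. When $D\mid K$, it shows that $X$ is $(K/D)$-independent, and Theorem 3 applies.

*Three variables.* The only formats left are $(k,k,k)$ with $k\ge25$. Here any two tangent spaces of $Y$ meet, so a different construction is needed.

LEMMA 16. *For $k\ge25$, the format $(k,k,k)$ is $r$-identifiable for $r=\lfloor k^3/(3k-2)\rfloor$.*

PROOF. *Step 1: a limit of tangent spaces.* Here $n=2k-2$. Divide general points $x_l=a_l\otimes b_l$ into ordered blocks, indexed by $\alpha\in\mathbb Z/k$, of sizes $s_\alpha$. Let $P_\alpha$ be the sum of the $\hat T_{x_l}$ over block $\alpha$, which has dimension $s_\alpha(2k-s_\alpha)$.

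The *hook* of $x_l$ is the span $S_l$ of the tensors $a_l\otimes b_i$ and $a_i\otimes b_l$, for $x_i$ preceding $x_l$ in its block. The nonzero hooks of block $\alpha$ have dimensions $2,4,\dots,2(s_\alpha-1)$.

Given vectors $w_l\in\mathbb C^k$, put $y_l=\mathbf e_\alpha+t^{d_l}w_l$ on block $\alpha$, with positive integer exponents decreasing along the block. The sum of the $\hat T_{z_l}$ contains $a_l\otimes b_i\otimes(y_l-y_i)$ and $a_i\otimes b_l\otimes(y_l-y_i)$. So any limit of $H$ as $t\to0$ satisfies

$$(5)\qquad F\in E^k,\qquad F_\alpha|_{P_\alpha}=0,\qquad F_{w_l}|_{S_l}=0.$$

These are $rD$ conditions. If they are independent, they define the limit. By Lemma 4, it suffices to make them independent, in such a way that the Hessians of their solutions have no common kernel at one of the limit points.

*Step 2: assigning the hooks.* Reduction modulo $3k-2$ and modulo $3$ gives $27\Delta=8+j(3k-2)$ with $j\in\{1,4,\dots,25\}$. Write $k=3q+i$ with $0\le i\le2$. Then $q\ge8$, and

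$$e=qn+\rho,\qquad\rho=\frac{3i+2}9\,n+\frac{8+j}{27}.$$

If $j\ge4$, then $\Delta\ge12$. If $j=1$, then $k=9\Delta-2$, $\Delta\ge3$, and $e=54\Delta^2-26\Delta+3$ is odd.

We can therefore choose integers $h_\alpha\equiv e\pmod2$ with sum $\Delta$, positive for $\alpha=1,4,2q+1$, as follows. If $e$ is even, take values in $\{0,2,4\}$. If $e$ is odd and $\Delta\ge k$, take values in $\{1,3\}$. Otherwise take $h_\alpha=-1$ at $(k-\Delta)/2$ of the $\lfloor(k-3)/2\rfloor$ indices

$$3;\qquad6,8,\dots,2q;\qquad2q+3,2q+5,\dots\ \ (\le k),$$

and $h_\alpha=1$ elsewhere.

Define $s_\alpha$ and even integers $\theta_\alpha\in[0,n)$ by $\theta_1=0$ and

$$\theta_\alpha=\theta_{\alpha-1}+s_\alpha n-e+h_\alpha.$$

This is consistent around the cycle and gives $\sum s_\alpha=r$, because $ke-\Delta=rn$. Since $0<\rho-h_\alpha<n$, we have $s_\alpha=q$ if $\theta_\alpha<n-\rho+h_\alpha$, and $s_\alpha=q+1$ otherwise. Put

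$$2v_\alpha=\theta_\alpha+q(q+1)-s_\alpha(s_\alpha-1).$$

Then $s_1=v_1=q$. If $s_\alpha=q+1$, then $1\le v_\alpha\le k-2$. Otherwise $q\le v_\alpha<q+1+(7-3i)(k-1)/9$. In all cases $1\le v_\alpha\le5q-15$.

Hence a greedy choice gives between one and five hooks of block $\alpha-1$ of total dimension $2v_\alpha$. Assign these to $\alpha+1$. Assign the other hooks of block $\alpha-1$, at least two in number, to $\alpha$.

Let $U_\alpha$ be the sum of $P_\alpha$, the hooks assigned to $\alpha$, and the lines spanned by the points outside block $\alpha$. The dimensions of these summands add up to $k^2-h_\alpha$. Put $H_\alpha=U_\alpha^\perp$. We say that $U_\alpha$ *uses* the blocks $\alpha-2,\alpha-1,\alpha$. Let $x_0=a_0\otimes b_0$ denote the last point of block $1$.

*Step 3: a single index.* The following summands are independent: $P_\alpha$, all hooks and points of block $\alpha-1$, and the points and assigned hooks of block $\alpha-2$. For $\alpha\ne1$, one may also include $x_0$, and either $V\otimes b_0$ or $a_0\otimes V$ for a general plane $V$.

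To prove this, first divide both copies of $\mathbb C^k$ by the factors of block $\alpha$, of $x_0$, and of the at most five points of block $\alpha-2$ whose hooks occur. The quotients have dimension at least $k-q-7\ge q+2$. So the surviving products from block $\alpha-1$ and the surviving points of block $\alpha-2$ are independent there. Next divide only by the factors of block $\alpha$ and of $x_0$. The generators that now reappear are distinct products of independent vectors. Those still missing lie in $\hat T_{x_0}$, and are independent modulo $P_\alpha$ for the same reason.

The other points are general, so $\dim H_\alpha=\max(h_\alpha,0)$.

We also claim that a general $f_1\in H_1$ has rank $k-q$. Since $v_1=q$, the hooks of block $k$ assigned to $1$ involve only its first $q$ points. By Lemma 9 we may disregard all points other than these and blocks $k-1$ and $1$. We then need only one example with independent conditions.

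Use bases $u_1,\dots,u_{k-q}$ of the two quotients by the factors of block $1$. Take the points $u_l\otimes u_{q+l}$, $l\le q$, for block $k$. Take $u_{q+l}\otimes u_l$, $l\le q$, for block $k-1$, numbered so that those whose hooks occur have $l\le5$. If block $k-1$ has another point, take $(u_q+u_{2q})\otimes(u_{q-1}+u_{2q-1})$. The resulting conditions are independent, and the identity matrix satisfies them.

*Step 4: two indices.* Suppose $h_\alpha>0$, $f\in H_\alpha$ is general, and $\beta\notin\{1,\alpha-2,\alpha-1,\alpha\}$. Let $\mathcal F_\beta(f)$ consist of the $g\in E$ that vanish on $P_\beta$ and restrict to a multiple of $f$ on each hook assigned to $\beta$.

No form of rank one vanishes at $r$ general points, so $S=\{f=0\}$ is irreducible. By Lemma 9, the points of the blocks not used by $U_\alpha$ are general on $S$. Therefore $f$ is nonzero on $P_\beta$ and on all hooks of those blocks. By Step 3 and Lemma 9, it is also nonzero on the hooks of block $\alpha-1$ assigned to $\alpha+1$. So the number $\mu$ of hooks assigned to $\beta$ on which $f\ne0$ is at least $1$ for $\beta=\alpha+1$, at least $2$ for $\beta=\alpha+2$, and at least $3$ otherwise.

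Let $Z$ consist of the points other than $x_0$ in the blocks used by neither $U_\alpha$ nor $U_\beta$. By Step 3, the conditions defining $\mathcal F_\beta(f)$ away from $Z$ are independent, even with two first derivatives at $x_0$ in one factor added. No nonzero solution vanishes on $S$, since $f|_{P_\beta}\ne0$. The points of $Z$ are general on $S$, so they impose independent conditions while solutions remain. We conclude:

(6) The conditions defining $\mathcal F_\beta(f)$ are independent, its dimension is $h_\beta+\mu$, and each of the maps $g\mapsto g(\cdot,b_0)$ and $g\mapsto g(a_0,\cdot)$ has rank at least $\min(2,h_\beta+\mu)$ on it.

*Step 5: independent differentials.* Identify $T_{x_0}Y$ with $\mathbb C^k/\langle a_0\rangle\oplus\mathbb C^k/\langle b_0\rangle$. Call a subspace $\Xi$ of its dual *balanced* if both of its projections have dimension at least $\min(\dim\Xi,q)$.

Suppose $\Xi$ is balanced and is spanned by differentials at $x_0$ of general members of some spaces $H_\alpha$ and $\mathcal F_\beta(f)$. Suppose at least ten blocks are used by none of the $U_\alpha$, $U_\beta$ involved, and call their points other than $x_0$ *spare*. Let $\dim\Xi\le2t$, where $t\in\{q-1,q\}$. We claim that $\Xi$ restricts injectively to the span of the vectors $(a_l,0)$ and $(0,b_l)$ of any $t$ spare points.

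Enlarge $\Xi$ by general covectors to dimension $2t$. Both projections then have dimension at least $t$, so the determinant of the restriction is nonzero for $t$ general pairs $(a,b)$. Replace these pairs by spare points one at a time. As a function of one pair, the determinant is a nonzero bilinear form of rank at most two. It is defined on the $(k-t)$-dimensional quotients by the factors of $x_0$ and of the other pairs.

Such forms depend on $4(k-t)-5$ projective parameters. At least $10q-t\ge4(k-t)-4$ general spare points remain, so the form is nonzero at one of them. This proves the claim for some $t$ spare points. The variety of all our choices is irreducible and invariant under permutations of the spare points, so the claim holds for any $t$ of them.

Similarly, since the factors of the spare points span $\mathbb C^k$, each projection of $\Xi$ has rank at least $\min(\dim\Xi,t)$ on the corresponding $t$ vectors.

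Differentials of forms in $\mathcal F_\gamma(f)$ annihilate the vectors of block $\gamma$. So if block $\gamma\ne1$ is spare and $\dim\Xi\le2q$, we may add to $\Xi$ one or two such differentials whose projections to each factor are independent. The dimension grows by the number added, and $\Xi$ stays balanced.

Choose general $f'\in H_4$ and $f''\in H_{2q+1}$. Since $x_0$ is general on their zero sets, $df'(x_0)$ and $df''(x_0)$ each span a balanced line. With general $g'_\beta\in\mathcal F_\beta(f')$ and $g''_\beta\in\mathcal F_\beta(f'')$, consider the three lists

$$\begin{aligned}&\text{(i)}&&f',\ g'_5,\dots,g'_{2q};\\&\text{(ii)}&&f'',\ g''_{2q+2},\dots,g''_k,\ g''_2,\ g''_3;\\&\text{(iii)}&&g'_7,\ g''_7,\ \dots,\ g'_{q+5},\ g''_{q+5}.\end{aligned}$$

We have $h_5,h_{2q+2}\ge0$. So $h_\beta+\mu\ge1$ throughout, and $h_\beta+\mu\ge2$ in (iii). As each list is built up, the next block is always spare. The numbers of spare blocks are at least $k-2q+2$, $2q-4$ and $k-q-7$ respectively, and all three are at least ten. By (6), each list has independent differentials at $x_0$.

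Block $1$ is spare for (iii). So the $2q-2$ differentials in (iii) restrict to a basis of $R^*$, where $R$ is spanned by the vectors $(a_l,0)$ and $(0,b_l)$ of the other $q-1$ points of block $1$. By Step 3, $R$ is the kernel of the Hessian of $f_1$ at $x_0$.

*Step 6: conclusion.* Let $F$ have the single nonzero component $F_1=f_1$. Let $F'$ have components $F'_4=f'$ and $F'_\beta=g'_\beta$, and let $F''$ have components $F''_{2q+1}=f''$ and $F''_\beta=g''_\beta$, for the forms listed above. All other components are zero. For a hook assigned to $\beta$, put

$$w_l=\mathbf e_\beta+\epsilon'_l\mathbf e_4+\epsilon''_l\mathbf e_{2q+1},$$

with coefficients chosen so that $F'$ and $F''$ satisfy (5). They are zero for $\beta=1,4,2q+1$. The system (5) is then block triangular, and its diagonal blocks are the conditions $U_\beta$. These are independent unless $h_\beta=-1$.

If $h_\beta=-1$, then $H_{\beta-1}=\langle f\rangle$, and the summands of $U_\beta$ satisfy exactly one relation. By (6), $f$ is nonzero on the component of this relation in some hook. Add a small nonzero multiple of $\mathbf e_{\beta-1}$ to the vector $w_l$ of that hook. The square system for the two indices $\beta-1,\beta$ then has only the zero solution. Also by (6), small changes in $F'_\beta$, $F''_\beta$ and the coefficients $\epsilon'_l,\epsilon''_l$ keep $F'$ and $F''$ solutions. Now all the conditions (5) are independent, and the conclusions of Step 5 persist.

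Let $(u,w)\in T_{x_0}Y\oplus\mathbb C^k/\langle\mathbf e_1\rangle$ lie in the kernels of the Hessians of $F$, $F'$ and $F''$ at $(x_0,\mathbf e_1)$. As $F'_1=F''_1=0$, we have

$$\sum w_\beta\,dF'_\beta(x_0)=\sum w_\beta\,dF''_\beta(x_0)=0.$$

Lists (i) and (ii), in that order, give $w=0$. The Hessian of $F$ then gives $u\in R$. Finally $dF'_\beta(u)=dF''_\beta(u)=0$ for all $\beta$, so list (iii) gives $u=0$. □

*Failure of identifiability.* If $rD>K$, the Jacobian of the parameterization is nowhere injective, so general fibers have positive dimension. The same holds for $(k,p,r)=(2,4,3)$, since $(\mathbb P^1)^4$ is not $3$-independent [10]. The case $(2,3,2)$ is identifiable by [4], Corollary 5.

For $rD=K$, we use a real version of a degeneration of Ciliberto and Russo [14].

LEMMA 17. *Let $z^*,z_1,\dots,z_r$ be pairwise nonproportional real rank-one tensors. Suppose that $\bigoplus_l\hat T_{z_l}=\mathbb C^K$ and $z^*-z_1\in\sum_{l\ge2}\hat T_{z_l}$. Then a nonempty open set of stochastic parameters is not identifiable.*

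PROOF. Choose real linear functionals $\ell_j$ on the factors so that $\ell=\bigotimes\ell_j$ is nonzero at all $r+1$ tensors, and positive at $z^*$ and $z_1$. Change the signs of the other $z_l$ to make it positive there too. Normalize all factors to lie in the hyperplanes $\ell_j=1$, and take the vertices of large simplices in these hyperplanes as bases. All the tensors now have positive factors.

Let $\zeta_l$ parameterize the real rank-one tensors near $z_l$ by their tangent space. Consider the equation

$$tz^*+\sum_{l\ge2}z_l=tz+\sum_{l\ge2}\zeta_l(t\xi_l)$$

in the unknowns $\xi_l$ and $z$, with $z$ of rank one. After cancelling $\sum_{l\ge2}z_l$ and dividing by $t$, it has at $t=0$ a solution with $z=z_1$ and invertible Jacobian. So it has a nearby solution for small $t>0$.

After normalization, the two sides are inequivalent interior parameters with the same distribution. The parameterization is a local diffeomorphism at the right-hand one. Hence every parameter near the left-hand one is nonidentifiable. □

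Suppose $rD=K$ and $k\ge5$. For equal factors, $D\mid k^p$ implies $D\mid(p-1)^p$. This leaves only $2^3$, $3^4$, $4^5$ and $2^7$ among formats with $p=3$ or $K\le15000$, so our format is large.

Take a general real configuration with five marked points. By Lemma 15, the tangent spaces at the $z_l$ are independent for general real $y_l$. The marked points span a general $\mathbb P^4$ in $\langle P\rangle=\mathbb P^7$. Since $P$ has degree six, this space meets it in a sixth point $x^*$, which is real. If the marked point $x_1$ occurs in the expression for $x^*$, Lemma 17 applies to a multiple of $x^*\otimes y_1$.

Suppose next that $rD=K$, all $k_j\le4$, and the format is not $2^3$. Then some $k_j$ divides $r$. Take that factor as the last one, and redefine $Y,k,n,M$ accordingly. Put $s=r/k$ and $N=r-s$, so $e=sn$.

The variety $Y$ is $s$-independent. For equal factors this was proved above, and otherwise it follows from Theorem 2, as $N\ge D^2$. The forms singular at $s$ general points thus make up a space of dimension $N$. Its general member is irreducible by Lemma 10. Indeed $N\ge D$, so that $(s+1)N>M$, except for the format $3^4$, where $(s,N,M)=(3,6,27)$.

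Choose such a form $f$, real and singular at a general real set $A\cup\{x_0\}$ with $|A|=s-1$. Its Hessian $Q$ at $x_0$ is nonzero. Otherwise the span of the $s$ tangent spaces would stay constant as $x_0$ moves, and would contain $Y$.

The forms singular on $A$ map $Y$ generically finitely onto a nonlinear variety. Projection from the general point $x_0$ preserves generic finiteness, also on $S=\{f=0\}$, which passes through a general point of $Y$. Choose a set $Z$ of $N$ general real points on $S$, and apply Lemma 9 with $d=n-1$. It shows that the forms singular on $A$ and vanishing on $Z$ have a basis $g_0,g_1,\dots,g_{n-1},f$ of the following kind. The form $g_0$ is nonzero at $x_0$. The forms $g_1,\dots,g_{n-1}$ vanish there, and the common kernel of their differentials is a general line, on which $Q\ne0$.

The map $(g_1,\dots,g_{n-1},f)/g_0$ therefore has a fold at $x_0$. So it identifies two distinct real points $x,x^*$, at both of which it is a local diffeomorphism. This persists when $A$, $Z$ and $x$ are moved to general position.

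Put $y_l=\mathbf e_1$ on $A\cup\{x\}$, and divide $Z$ equally among $\mathbf e_2,\dots,\mathbf e_k$. Since $e=sn$, we get $H=0$. Lemma 17 now applies to $z_1=x\otimes\mathbf e_1$ and a multiple of $x^*\otimes\mathbf e_1$.

There remain $(k,p,r)=(2,5,5)$ and $(4,3,6)$. In these cases a general tensor of rank $r$ has exactly two complex decompositions, and both lie on an elliptic normal curve $C\subset X$ of degree $2r$ through the $r$ given points. See Proposition 4.1 of [7], Theorem 1.3 of [12], and their proofs. The second decomposition sweeps out $C$ as the weights vary, so $C$ is real when the points are.

Call the given points $z^*,z_2,\dots,z_r$. Projection from the tangent lines at $z_2,\dots,z_r$ is a real double cover $C\to\mathbb P^1$. Let $z_1$ be the other point in the fiber of $z^*$, which is real. The proof of Lemma 17, carried out in the span of $C$, gives a second positive decomposition whenever the weight of $z^*$ is small relative to the others. The same coordinates serve for all nearby real points. By Fubini's theorem, the nonidentifiable parameters have positive measure. This completes the proof of Theorems 5 and 7. □

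PROOF OF COROLLARY 6. For $r\ge2$, the parameter count excludes $p\le2$. Now apply Theorem 5 with $k=2$. □

PROOF OF COROLLARY 8. For large formats, Lemma 15 shows that $\lfloor K/D\rfloor$ general tangent spaces are independent and that $\lceil K/D\rceil$ of them span. Terracini's lemma then gives the dimensions of all secant varieties. For binary formats these dimensions are also known from [10]. The assertion on $r$-identifiability was established above, since an open set of real parameters is Zariski dense. □
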